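\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\Ii}{\mathscr I}
\newcommand{\J}{\mathcal J}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\defi}[1]{\textsf{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Symmetric powers of del Pezzo surfaces of degree $1$ are unirational}
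\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree $1$ over a field $k$ of characteristic $0$. We prove that $\Sym^n X$ is unirational over $k$ for every $n\geq 2$. Nothing is assumed about rational points, rational curves or the Galois action on the Picard group, which may be all of $W(E_8)$. If $k$ is Hilbertian, we also prove that $\Sym^2X$ has the Hilbert property.

It follows that the unirationality statement holds for every del Pezzo surface with a rational point. It also follows that a rational elliptic surface over a number field, with Mordell-Weil lattice $E_8$, has fibers of positive rank above a non-thin set of quadratic points of its base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we parametrize points of small degree on del Pezzo surfaces of degree $1$, whatever the Galois action on their $E_8$ lattice. Recall that a variety $V$ over a field $k$ is \defi{$k$-unirational} if there is a dominant rational map $\AA^N_k\dashrightarrow V$. A subset of $V(k)$ is \defi{thin} if it lies in the image of $Y(k)$ for some generically finite morphism $Y\to V$ with no rational section ($Y$ may be reducible). If $V(k)$ is not thin, then $V$ has the \defi{Hilbert property}.

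Let $k$ be a number field, and consider an elliptic curve
\begin{equation}\label{E:Weierstrass}
E\colon y^2=x^3+f(t)x+g(t),\qquad f,g\in k[t],\quad \deg f\leq 4,\quad \deg g\leq 6.
\end{equation}
For general $f$ and $g$, the Mordell-Weil lattice $E(\kbar(t))$ is $E_8$. V\'arilly-Alvarado and Zywina \cite{VZ} gave explicit examples over $\QQ$ for which Galois acts on this lattice through the whole Weyl group $W(E_8)$. By Hilbert irreducibility, this is the typical situation. For such a curve $E(k(t))=0$, and it is an open problem whether some fiber $E_\tau$ with $\tau\in k$ must have positive rank; see \cite{LS} for what is known about such jumps in rank. We settle the corresponding problem for points $\tau$ of degree $2$.

\begin{thm}\label{T:rank}
Let $k$ be a number field, and let $E$ be an elliptic curve \eqref{E:Weierstrass} with Mordell-Weil lattice $E_8$. Consider the pairs $(a,b)\in k^2$ such that $t^2+at+b$ is irreducible and, for a root $\tau$, the fiber $E_\tau$ is an elliptic curve of positive rank over $k(\tau)$. The set of these pairs is not thin in $\AA^2(k)$.
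\end{thm}

\subsection{Del Pezzo surfaces}

A del Pezzo surface of degree at least $3$ with a $k$-point is $k$-unirational \cite{Manin,Kol02}. A del Pezzo surface $X$ of degree $1$ always has a $k$-point, the base point of $|{-K_X}|$. Yet it is not known whether $X$ is always $k$-unirational, or even whether it has a second $k$-point when $k$ is infinite.

Koll\'ar and Mella \cite{KM} proved unirationality in the presence of a conic bundle. Criteria for Zariski density and for the Hilbert property, which require special points or special equations, are given in \cite{SvL,DW,DSW}. The first unirational examples of Picard rank $1$ were found recently by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}; their construction forces the Galois action to be non-maximal.

Our main result applies to every surface. We write $\Sym^nX$ for the quotient $X^n/S_n$.

\begin{thm}\label{T:main}
Let $X$ be a del Pezzo surface of degree $1$ over a field $k$ of characteristic $0$.
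\begin{enumerate}
\item The variety $\Sym^nX$ is $k$-unirational for every $n\geq 2$.
\item If $k$ is Hilbertian (for example, a number field), then $\Sym^2X$ has the Hilbert property.
\end{enumerate}
\end{thm}

\begin{remark}\hfill
\begin{enumerate}
\item We do not prove the case $n=1$, which is the unirationality problem itself. The theorem leaves it as the only open case.
\item The evident $k$-points of $\Sym^2X$ are the pairs exchanged by the Bertini involution $y\mapsto -y$. They lie on a surface inside this fourfold. To our knowledge, even the Zariski density of the $k$-points of $\Sym^2X$ was not known.
\item The theorem covers the surfaces of \cite{VZ}, and also the generic surface, whose coefficients are independent variables.
\end{enumerate}
\end{remark}

\subsection{Other rational surfaces}

The unirationality problem is also open for del Pezzo surfaces of degree $2$ whose known rational points are special (see \cite{STV,Gao,Shramov}), and for conic bundles with many singular fibers. We obtain the following for all such surfaces. The \defi{index} of a variety is the greatest common divisor of the degrees of its closed points.

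\begin{cor}\label{C:all}
Let $X$ be a smooth projective geometrically rational surface over a field $k$ of characteristic $0$.
\begin{enumerate}
\item If $X$ is a del Pezzo surface and $X(k)\neq\emptyset$, then $\Sym^nX$ is $k$-unirational for every $n\geq2$.
\item For all sufficiently large $n$, the variety $\Sym^nX$ is $k$-unirational if and only if the index of $X$ divides $n$.
\end{enumerate}
\end{cor}

\subsection{Overview}

The proof first treats $n=5$ and then lowers the degree. Section~\ref{S:background} collects facts about curves through generic points of $X$.

The variety $\Sym^5X\times\AA^1$ is birational to the relative Picard variety $\J$ of a family of genus $5$ curves on $X$. These curves have two branches at the base point of $|{-K_X}|$, and the branches give a $k$-unirational subvariety of $\J$. In \S\ref{S:monodromy} we prove a monodromy criterion for a subvariety of $\J$ to be all of $\J$. In \S\ref{S:five} we use it to show that the given subvariety can be enlarged until it fills $\J$, by alternately multiplying by an integer and varying the coordinate on $\AA^1$.

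In \S\ref{S:lower} we construct dominant rational maps over $k$,
\[
\Sym^5X\dashrightarrow\Sym^4X\dashrightarrow\Sym^2X\qquad\text{and}\qquad \Sym^2X\times\Sym^2X\times\AA^1\dashrightarrow\Sym^3X.
\]
The crucial one goes from degree $4$ to degree $2$. A generic cycle $Z$ of degree $4$ lies on a net of genus $4$ curves $D\in|{-3K_X}|$. The effectivity of $2Z-K_D$ is a condition of codimension $2$ on $D$. It turns out to be a \emph{linear} condition, so it can be satisfied without extending the field. Theorem~\ref{T:main} and Corollary~\ref{C:all} are proved in \S\ref{S:proof}, and Theorem~\ref{T:rank} in \S\ref{S:elliptic}.

The closest earlier result is Voisin's theorem that the third symmetric power of a smooth cubic hypersurface of dimension at least $2$ is unirational over the ground field \cite{Voisin}; she applies self-maps of the cubic to collinear triples. Moving zero-cycles along curves goes back to Coray \cite{Coray}. Effectivity bounds for zero-cycles on surfaces of degree $1$ are proved in \cite{CT20,Voisin}. Our step from degree $4$ to degree $2$ is a counterpart of the theorem of Alexeev and Schreieder \cite{AS} that a smooth cubic surface with a point of degree $4$ has a rational point. Hassett and Tschinkel \cite{HT} used abelian fibrations on symmetric powers to prove potential density. For Betti coordinates see \cite{ACZ}. Our proof of the Hilbert property follows the strategy of Corvaja and Zannier \cite{CZ}, which combines simple connectedness with ramification along the fibers of a fibration.

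\subsection*{Notation}
Throughout, $k$ has characteristic $0$ and $\kbar$ is an algebraic closure. We fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\kbar$. Points $P_1,\dots,P_m\in V(\Omega)$ are \defi{generic} if $(P_1,\dots,P_m)$ lies on no proper closed $\kbar$-subvariety of $V^m$. We write $\Ii_Z$ for the ideal sheaf of $Z$, and $h^i$ for the dimension of $H^i$.

\section{Background on del Pezzo surfaces}\label{S:background}

\subsection{The sextic model}

Let $f,g\in k[t]$ have degrees at most $4$ and $6$, and put $F(t,x)=x^3+f(t)x+g(t)$. Homogenizing $y^2=F(t,x)$ gives a sextic surface $X\subseteq\PP_k(1,1,2,3)$.

\begin{definition}
The sextic $X$ is \defi{admissible} if $F$ is irreducible over $\kbar(t)$.
\end{definition}

Every del Pezzo surface of degree $1$ is such a sextic. It is admissible because the branch curve of $X\to\PP(1,1,2)$ is smooth and connected. We allow singular sextics for the sake of Corollary~\ref{C:all}. \emph{Until the end of \S\ref{SS:unirational}, $X$ is an admissible sextic.} We write $C$ for the geometrically integral affine curve $y=F(t,x)=0$.

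Admissibility implies that the discriminant of $F$ is nonzero. It also implies that the Weierstrass equation is minimal at every point of $\PP^1$, since otherwise $F$ would split over $\kbar(t)$. So $X$ is the anticanonical model of a weak del Pezzo surface $\widetilde X$ of degree $1$. We use the following standard facts \cite{Demazure}. The sheaf $\OO_X(1)=\omega_X^{-1}$ is ample and invertible, and its class $H$ satisfies $H^2=1$. We have $H^1(X,\OO_X(n))=0$ for all $n$. For $n=1,2,3,4$, the space $H^0(X,\OO_X(n))$ has dimension $2,4,7,11$, and consists of the functions
\[
c_n(t)+c_{n-2}(t)x+c_{n-3}(t)y+c_{n-4}(t)x^2,\qquad \deg c_i\leq i.
\]
The system $|3H|$ has no base points, so its general member is smooth. Every $D\in|3H|$ has arithmetic genus $4$ and dualizing sheaf $\omega_D=\OO_D(2)$, and restriction gives an isomorphism
\begin{equation}\label{E:adjunction}
H^0(X,\OO_X(2))\cong H^0(D,\omega_D).
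\end{equation}

\subsection{Curves through generic points}

\begin{lemma}\label{L:low degree}
Let $P_1,\dots,P_4$ be generic points of $X$, and let $D\in|3H|$ be a curve over $\Omega$ that contains them and is not integral. Then $D=\Gamma_1+\Gamma_2$, where $\Gamma_d$ is integral with $H\cdot\Gamma_d=d$, and $\Gamma_1$ contains exactly one of the points. Moreover, $D$ is defined over the algebraic closure of $k(P_1,\dots,P_4)$.
\end{lemma}
\begin{proof}
Let $\Gamma\subseteq\widetilde X_\Omega$ be an integral curve with $H\cdot\Gamma=d>0$. By adjunction, Riemann--Roch and the Hodge index theorem,
\[
\dim|\Gamma|\leq h^0(\Gamma,\omega_\Gamma(H))=(\Gamma^2+d)/2\leq d(d+1)/2.
\]
The class of $\Gamma$ is defined over $\kbar$. So $\Gamma$ contains at most $d(d+1)/2$ of the generic points, and in case of equality it is the only member of $|\Gamma|$ through them. The degrees of the components of $D$ add up to $3$. Three components of degree $1$ contain at most three of the points. So the degrees are $1$ and $2$, and equality holds for both components.
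\end{proof}

\begin{lemma}\label{L:vanishing}
Let $P_1,\dots,P_4$ be generic points of $X$.
\begin{enumerate}
\item No member of $|4H|$ is singular at all four points.
\item No member of $|3H|$ is singular at $P_1$ and $P_2$ and contains $P_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By semicontinuity, it is enough to find one set of four distinct smooth points with this property. Choose $P_3,P_4$ with $y\neq0$ and with distinct $t$-coordinates $t_3,t_4$. Put $q=(t-t_3)(t-t_4)$ and $\xi=x-l(t)$, where $l$ is the linear polynomial for which $\xi$ vanishes at $P_3$ and $P_4$. By admissibility, $\xi/q$ is not constant on $C$. Choose $P_1,P_2\in C$ with distinct $t$-coordinates, at which $q$ and $\partial F/\partial x$ are nonzero, and at which $\xi/q$ is unramified and takes distinct values.

Suppose that $\Phi=c_4(t)+c_2(t)\xi+c_0\xi^2+c_1(t)y$ is singular at the four points. At $P_1$ and $P_2$, the functions $t,y$ are local coordinates and $\xi$ is even in $y$. So $c_1$ vanishes at both points, and $c_1=0$. At $P_3$ and $P_4$, the functions $t,\xi$ are local coordinates, so $q\mid c_2$ and $q^2\mid c_4$. Hence $\Phi/q^2$ is a polynomial of degree at most $2$ in $\xi/q$. Restricting to $C$ at $P_1$ and $P_2$ shows that this polynomial has two distinct double roots. Thus $\Phi=0$.

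(ii) The functions $t,x$ are local coordinates at the generic points $P_1,P_2$. If $c_3(t)+c_1(t)x$ is singular at both, then $c_1=0$, and then $c_3=0$. These functions form a hyperplane in $H^0(X,\OO_X(3))$. So at most one member of $|3H|$ is singular at $P_1$ and $P_2$, and it does not contain $P_3$.
\end{proof}

\section{Monodromy}\label{S:monodromy}

In this section and the next we assume that $k\subseteq\CC$.

\subsection{A family of genus $5$ curves}

For a polynomial $p(t)$ of degree at most $4$ and a scalar $s$, put
\[
R(t)=p^3+f\,p\,(t-s)^4+g\,(t-s)^6.
\]
Let $B\subseteq\AA^6_k$ be the open set of pairs $b=(p,s)$ for which $p(s)\neq0$ and $R$ is separable of degree $12$. For $b\in B$, let $D_b$ be the smooth projective genus $5$ curve $Y^2=R(t)$, and let $\eta$ be its hyperelliptic class. The curve $D_b$ maps to $X$ by
\begin{equation}\label{E:map}
x=p(t)/(t-s)^2,\qquad y=Y/(t-s)^3.
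\end{equation}
Let $\Lambda=H_1(D_b(\CC),\ZZ)$, with intersection pairing $\langle\ ,\,\rangle$.

\begin{lemma}\label{L:monodromy}
The set $B$ is not empty, and the group $\pi=\pi_1(B(\CC),b)$ has the following properties.
\begin{enumerate}
\item It acts on the roots of $R$ as $S_{12}$.
\item Each subgroup of index at most $2$ acts irreducibly on $\Lambda/2\Lambda$ and on $\Lambda\otimes\QQ$.
\item There are an integer $m\neq0$ and elements $\delta_1,\dots,\delta_{10}\in\Lambda$, spanning $\Lambda\otimes\QQ$, such that each map $\lambda\mapsto\lambda+m\langle\lambda,\delta_j\rangle\delta_j$ is induced by an element of $\pi$ that fixes all roots of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $s$, and embed $C\cap\{t\neq s\}$ in $\AA^5$ by $(t,t^2,t^3,t^4,(t-s)^2x)$. The image is integral and lies in no hyperplane. A general hyperplane has the form $(t-s)^2x=p(t)$, and cuts out the scheme $R=0$. For general $p$, the polynomial $R$ has degree $12$. Thus $B\neq\emptyset$ by Bertini's theorem, and (i) is the uniform position lemma \cite[Chapter III, \S1]{ACGH}.

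The module $\Lambda/2\Lambda$ consists of the even sets of roots modulo complementation. If $S$ is a nonzero element, then $S+\sigma S$ is a pair of roots for a suitable $3$-cycle $\sigma$. The pairs form one orbit of $A_{12}$ and span the module. So $A_{12}$ acts irreducibly. An invariant subspace of $\Lambda\otimes\QQ$ gives an invariant subspace of $\Lambda/2\Lambda$ of the same dimension, and (ii) follows.

By biduality, a general tangent hyperplane to our curve is simply tangent at one point, is transverse elsewhere, and avoids any given finite subset of $\PP^5$. It gives a polynomial $R$ with one double root and ten simple roots. The corresponding curve is irreducible with one node. By the Picard--Lefschetz formula, a small loop around it acts as a nonzero power of the transvection along some $\delta\neq0$. The square of this loop fixes the roots. By (ii), the $\pi$-orbit of $\delta$ spans $\Lambda\otimes\QQ$, which gives (iii).
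\end{proof}

\subsection{Betti coordinates}

Let $\J\to B$ be the relative Picard scheme with fibers $\J_b=\Pic^5(D_b)$. For each odd integer $a$, there is a finite \'etale $k$-morphism
\[
[a]\colon\J\to\J,\qquad L\mapsto aL-\tfrac{5(a-1)}{2}\eta.
\]
Over a small ball $N\subseteq B(\CC)$, choose a Weierstrass point $W$ of the curves $D_b$. The map $L\mapsto L-5W$ gives a real-analytic isomorphism
\begin{equation}\label{E:Betti}
\J(\CC)|_N\cong N\times(\Lambda\otimes\RR)/\Lambda,
\end{equation}
under which $[a]$ is multiplication by $a$ on the second factor. Changing $W$ translates the second factor by a point of order $2$. The slices $N\times\{z\}$ are therefore independent of all choices, and they are complex submanifolds. We call their tangent spaces \defi{horizontal}. Following the slices defines parallel transport along paths in $B(\CC)$, and in particular an action of $\pi$ on $\J_b(\CC)$.

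\begin{definition}
A point $L\in\J_b(\CC)$ is a \defi{Kronecker point} if the multiples of $2L-5\eta$ are dense in $\Pic^0(D_b)(\CC)$ for the classical topology.
\end{definition}

Equivalently, every nontrivial character of the torus in \eqref{E:Betti} takes a value of infinite order at $L$. If $L$ is a Kronecker point, then so is each $[a]L$, and the points $[a]L$ with $a$ odd are dense in $\J_b(\CC)$. The following criterion will show that a subvariety is all of $\J$.

\begin{prop}\label{P:criterion}
Let $V\subseteq\J_\CC$ be an irreducible closed subvariety that contains a Kronecker point. Suppose that $T_wV$ contains the horizontal space for every smooth point $w$ of $V$ that is a Kronecker point. Then $V=\J_\CC$.
\end{prop}
\begin{proof}
On the universal cover of a resolution of $V$, the torus coordinate in \eqref{E:Betti} is a real-analytic map. No nontrivial character vanishes on it identically. By Baire's theorem, the smooth Kronecker points are therefore dense in $V(\CC)$. By continuity, the horizontal spaces are tangent to $V$ at all its smooth points.

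Let $\theta$ be the horizontal lift of a real-analytic vector field on $N$, and let $h$ be a local equation of $V$. All the functions $\theta^jh$ vanish on the smooth locus of $V$, and hence on $V$. By analyticity, an integral curve of $\theta$ that starts in $V$ stays in $V$. So $V$ is stable under parallel transport, and it suffices to show that it contains one fiber $\J_b$.

Let $w\in V\cap\J_b$ be a Kronecker point. In the coordinates \eqref{E:Betti}, the loops of Lemma~\ref{L:monodromy}(iii) act on $\J_b(\CC)$ by $z\mapsto z+m\langle z,\delta_j\rangle\delta_j$. Suppose that $V$ contains $A=w+\RR\delta_1+\dots+\RR\delta_{j-1}$. The function $\langle z,\delta_j\rangle\in\RR/\ZZ$ is affine on $A$ and irrational at $w$, so it is irrational on a dense subset of $A$. For $z$ in this subset, the orbit of $z$ under the $j$-th loop is dense in $z+\RR\delta_j$. Since $V$ is closed, it contains $A+\RR\delta_j$. By induction, $V$ contains $\J_b$.
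\end{proof}

\subsection{The two branches}

Let $B'\to B$ be the double cover $r^2=p(s)$. Solving for the constant term of $p$ shows that $B'$ is an open subset of $\AA^6_k$. Over $B'$, the curve $D_b$ has two points $O_\pm=(s,\pm r^3)$, and $O_++O_-\sim\eta$. Let $V_0\subseteq\J$ be the closure of the image of the map $B'\to\J$ given by $L=O_++2\eta$. It is $k$-unirational.

\begin{lemma}\label{L:start}
The variety $V_0$ contains a Kronecker point.
\end{lemma}
\begin{proof}
We have $2L-5\eta=O_+-O_-$; call this class $\epsilon$. It defines a real-analytic map from the universal cover of $B'(\CC)$ to $(\Lambda\otimes\RR)/\Lambda$. Suppose that there is no Kronecker point. By Baire's theorem, some nontrivial character vanishes identically on this map. Such characters form a group that is stable under $\pi'=\pi_1(B'(\CC))$, so it has finite index by Lemma~\ref{L:monodromy}(ii). Hence $\epsilon$ has a constant finite order $e$.

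If $e$ is even, then $\frac e2\epsilon$ is a point of order $2$ fixed by $\pi'$, contrary to Lemma~\ref{L:monodromy}(ii). If $e$ is odd, then $\pi'$ fixes the class $O_+-\frac{e+1}2\epsilon$, whose double is $\eta$. The $2^{10}$ classes with double $\eta$ correspond to the partitions of the twelve roots into two sets of odd size. No such partition is fixed by $A_{12}$, so this is again a contradiction.
\end{proof}

\section{The fifth symmetric power}\label{S:five}

\subsection{Another description of $\J$}

Let $Z$ be a set of five points $(t_i,x_i,y_i)$ of $X$, and let $s$ be a scalar, with $t_1,\dots,t_5,s$ distinct. There is a unique polynomial $p$ of degree at most $4$ with
\begin{equation}\label{E:interpolate}
p(t_i)=x_i(t_i-s)^2,\qquad i=1,\dots,5.
\end{equation}
Let $\J^\circ\subseteq\Sym^5X\times\AA^1$ be the open set of such pairs $(Z,s)$ for which $(p,s)\in B$. By \eqref{E:map}, it is also the variety of pairs $(b,Z)$, where $Z$ is a set of five points of $D_b$ whose $t$-coordinates are finite, distinct, and different from $s$. Such a divisor on a hyperelliptic curve of genus $5$ is nonspecial. The Abel--Jacobi map thus identifies $\J^\circ$ with an open subset of $\J$ that meets every fiber.

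Let $\partial$ be the vector field on $\J^\circ$ that differentiates with respect to $s$ while keeping $Z$ fixed. For $z\in\J_b^\circ(\CC)$, let $\beta(z)\in T_bB$ be the projection of $\partial(z)$.

\begin{lemma}\label{L:span}
For each $b\in B(\CC)$, the vectors $\beta(z)$ with $z\in\J^\circ_b(\CC)$ span $T_bB$ over $\CC$.
\end{lemma}
\begin{proof}
Since $p(s)\neq0$, the map $(\dot p,\dot s)\mapsto(t-s)\dot p+2\dot s\,p$ identifies $T_bB$ with the space of polynomials of degree at most $5$. Differentiating \eqref{E:interpolate} shows that the image of $\beta(z)$ vanishes at each $t_i$. Its value at $s$ is $2p(s)$, so it is a nonzero multiple of $\prod(t-t_i)$. As $z$ varies, these products range over a dense set of monic quintics.
\end{proof}

\subsection{Enlarging a unirational subvariety}

\begin{prop}\label{P:five}
The variety $\Sym^5X$ is $k$-unirational.
\end{prop}
\begin{proof}
Among the $k$-unirational closed subvarieties of $\J$ that contain a Kronecker point, choose one, $V$, of largest dimension. Such subvarieties exist by Lemma~\ref{L:start}. It suffices to prove that $V=\J$.

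Let $a$ be odd, and suppose that $[a]V$ meets $\J^\circ$. Write a parametrization of $[a]V$ as $u\mapsto(Z(u),s(u))$. The rational map $(u,s')\mapsto(Z(u),s')$ is defined over $k$, and the closure of its image in $\J$ contains $[a]V$. Since $[a]V$ contains a Kronecker point and has the same dimension as $V$, this closure equals $[a]V$. So $\partial$ is tangent to $[a]V$. As $[a]$ is \'etale, we conclude that
\begin{equation}\label{E:tangent}
(d[a])^{-1}\,\partial([a]w)\in T_wV
\end{equation}
whenever $w$ is a smooth point of $V$ and $[a]w\in\J^\circ$.

Let $w\in V\cap\J_b$ be a smooth Kronecker point. In the coordinates \eqref{E:Betti}, write $\partial(z)=(\beta(z),\xi(z))$ for $z\in\J_b^\circ(\CC)$, where $\xi(z)\in\Lambda\otimes\RR$ depends continuously on $z$. Then \eqref{E:tangent} reads
\[
\big(\beta([a]w),\ a^{-1}\xi([a]w)\big)\in T_wV.
\]
Given $z\in\J^\circ_b(\CC)$, let $a$ tend to infinity through odd values for which $[a]w$ tends to $z$. In the limit, $(\beta(z),0)\in T_wV$. The space $T_wV$ is complex and the horizontal lift is $\CC$-linear, so $T_wV$ contains the horizontal space by Lemma~\ref{L:span}. Proposition~\ref{P:criterion} now gives $V=\J$.
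\end{proof}

\section{Lowering the degree}\label{S:lower}

Here $k$ is again any field of characteristic $0$. To give a dominant rational map $V\dashrightarrow\Sym^eX$ over $k$, we must give an effective cycle of degree $e$ that is defined over $k(V)$ and is a generic point of $\Sym^eX$.

\subsection{From five points to four}

\begin{prop}\label{P:54}
There is a dominant rational map $\Sym^5X\dashrightarrow\Sym^4X$ over $k$.
\end{prop}
\begin{proof}
Let $P_i=(t_i,x_i,y_i)$ be five generic points. The functions $1,t,t^2,t^3,x$ are linearly independent. So the linear equations $p(t_i)+sx_i=t_ix_i$ determine a unique scalar $s$ and polynomial $p$ of degree at most $3$, both defined over $K=k(\Sym^5X)$. The points $P_i$ lie on the curve $x=p(t)/(t-s)$. Counting transcendence degrees shows that $(p,s)$ is generic in $\AA^5$, and that the $P_i$ are generic points of this curve over $\kbar(p,s)$.

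With $Y=(t-s)^2y$, the curve has the equation
\[
Y^2=(t-s)\big(p^3+f\,p\,(t-s)^2+g\,(t-s)^3\big).
\]
The right side has degree $10$, and it is separable by Bertini's theorem on $C$, as in Lemma~\ref{L:monodromy}. So the smooth projective model $D$ has genus $4$ and has a $K$-point $W$ above $t=s$.

The class of $P_1+\dots+P_5-W$ is generic in $\Pic^4(D)$. It thus contains a unique effective divisor $T$, which is defined over $K$ and is generic in $\Sym^4D$. The divisor $P_1+\dots+P_4$ is also generic in $\Sym^4D$, and it is generic in $\Sym^4X$. Hence $T$ is generic in $\Sym^4X$.
\end{proof}

\subsection{Divisors on curves of genus $4$}

The next lemma proves dominance for both remaining maps.

\begin{lemma}\label{L:generic}
Let $P_1,\dots,P_4$ be generic points of $X$, and let $D\in|3H|$ be an integral curve over $\Omega$ that contains them in its smooth locus. Let $T$ be an effective Cartier divisor on $D$ of degree $e\leq 4$ with
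\[
T\sim cH+m_1P_1+\dots+m_4P_4,
\]
where $c$ is an integer and the $m_i$ are nonzero integers. Suppose that the field of definition of $(D,P_1,\dots,P_4)$ has transcendence degree at least $6+e$ over $k$. Then $T$ is a generic point of $\Sym^eX$.
\end{lemma}
\begin{proof}
Let $\kappa\subseteq\Omega$ be the algebraic closure of the field of definition of $(D,T)$. Consider the $\kappa$-morphism $(D^{\mathrm{sm}})^4\to\Pic(D)$ given by $(Q_i)\mapsto\sum m_iQ_i$. Up to the factors $m_i$, its codifferential at $(P_i)$ is the evaluation map $H^0(D,\omega_D)\to\bigoplus\omega_D|_{P_i}$. This map is bijective by \eqref{E:adjunction}, because no member of $|2H|$ contains four generic points. So $(P_i)$ is an isolated point of the fiber above the $\kappa$-point $T-cH$, and is defined over $\kappa$. Therefore $\kappa$ has transcendence degree at least $6+e$.

Now $\dim|3H|=6$. The scheme of effective Cartier divisors of degree $e$ on $D$ has dimension at most $e$, since its tangent spaces $H^0(\OO_T(T))$ have dimension $e$. It follows that $D$ is generic in $|3H|$, hence smooth, and that $T$ is generic in $\Sym^eD$. Thus $(D,T)$ is a generic point of the irreducible variety of pairs consisting of a smooth member of $|3H|$ and an effective divisor of degree $e$ on it. This variety dominates $\Sym^eX$, since it contains $(D,P_1+\dots+P_e)$.
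\end{proof}

\subsection{From four points to two}

\begin{prop}\label{P:42}
There is a dominant rational map $\Sym^4X\dashrightarrow\Sym^2X$ over $k$.
\end{prop}
\begin{proof}
Let $P_1,\dots,P_4$ be generic points. The scheme $Z=\{P_1,\dots,P_4\}$ is defined over $K=k(\Sym^4X)$, and the Galois group of $K$ permutes its points transitively. We have
\[
h^0(\Ii_Z(3))=7-4=3,\qquad h^0(\Ii_Z(1))=0,\qquad h^1(\Ii_Z(1))=4-2=2.
\]
The ideal $\Ii_Z^2$ has colength $12$, so Lemma~\ref{L:vanishing}(i) gives
\[
h^0(\Ii^2_Z(4))=0,\qquad h^1(\Ii_Z^2(4))=12-11=1.
\]
Multiplication defines a $K$-linear map
\[
H^0(\Ii_Z(3))\longrightarrow\Hom\big(H^1(\Ii_Z(1)),\,H^1(\Ii_Z^2(4))\big)
\]
from a space of dimension $3$ to a space of dimension $2$. Choose $G\neq0$ in its kernel, and let $D\in|3H|$ be the curve $G=0$. It is defined over $K$.

If $D$ were singular at one $P_i$, it would be singular at all of them, and adding a member of $|H|$ would contradict Lemma~\ref{L:vanishing}(i). If $D$ were not geometrically integral, the component $\Gamma_1$ of Lemma~\ref{L:low degree} would be Galois stable and would contain exactly one $P_i$, which is impossible. So $D$ is geometrically integral and smooth along $Z$.

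Multiplication by $G$ therefore gives an exact sequence
\[
0\to\Ii_Z(1)\to\Ii_Z^2(4)\to\OO_D(4H-2Z)\to0.
\]
By the choice of $G$, the first map induces zero on $H^1$. Hence $h^0(\OO_D(4H-2Z))=2$. This line bundle has degree $4$ and $D$ has arithmetic genus $4$, so Riemann--Roch and duality give
\[
h^0(\OO_D(2Z-2H))=1.
\]
There is thus a unique effective divisor $T\sim2Z-2H$ on $D$. It has degree $2$ and is defined over $K$. Since $K$ has transcendence degree $8=6+2$, Lemma~\ref{L:generic} shows that $T$ is generic in $\Sym^2X$.
\end{proof}

\subsection{From two pairs to three points}

\begin{prop}\label{P:23}
There is a dominant rational map $\Sym^2X\times\Sym^2X\times\AA^1\dashrightarrow\Sym^3X$ over $k$.
\end{prop}
\begin{proof}
Let $P_1,\dots,P_4$ be generic points. Put $Z=\{P_1,P_2\}$, $Z'=\{P_3,P_4\}$ and $K=k(\Sym^2X\times\Sym^2X)$. We have $h^0(\Ii_Z)=0$ and $h^1(\Ii_Z)=1$. The ideal $\Ii=\Ii_Z^2\Ii_{Z'}$ has colength $8$, so Lemma~\ref{L:vanishing}(ii) gives $h^0(\Ii(3))=0$ and $h^1(\Ii(3))=1$. The kernel of the multiplication map
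\[
H^0(\Ii_{Z\cup Z'}(3))\longrightarrow\Hom\big(H^1(\Ii_Z),\,H^1(\Ii(3))\big)
\]
therefore contains two independent sections $G_0,G_1$ over $K$. Let $D$ be the curve $G_0+\lambda G_1=0$, where $\lambda$ is transcendental over $K$. It is not defined over $\overline K$, so it is geometrically integral by Lemma~\ref{L:low degree}.

A double point at $P_i$ imposes three conditions on $|3H|$, and the other three points impose three more. So just one member through the four points is singular at $P_i$. That member is defined over $\overline K$, and hence $D$ is smooth at each $P_i$. The exact sequence
\[
0\to\Ii_Z\to\Ii(3)\to\OO_D(3H-2Z-Z')\to0
\]
now shows that there is a unique effective divisor $T\sim3H-2Z-Z'$ on $D$. It has degree $3$ and is defined over $K(\lambda)$. This field has transcendence degree $9=6+3$, so Lemma~\ref{L:generic} applies.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

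\subsection{Unirationality}\label{SS:unirational}

We prove part (i) for every admissible sextic $X$. Unirationality is preserved by field extensions, so we may replace $k$ by the field generated by the coefficients of $f$ and $g$, and embed it in $\CC$. By Propositions~\ref{P:five}, \ref{P:54}, \ref{P:42} and \ref{P:23}, in this order, $\Sym^nX$ is $k$-unirational for $n=5,4,2,3$. Addition of cycles gives surjections
\begin{equation}\label{E:addition}
\Sym^mX\times\Sym^nX\to\Sym^{m+n}X,
\end{equation}
and every $n\geq2$ is a sum of twos and threes. \qed

\subsection{The Hilbert property}\label{SS:Hilbert}

Now let $X$ be smooth. Let $M$ be the Hilbert scheme of length $2$ subschemes of $X$; it is a smooth projective model of $\Sym^2X$. Let $\Theta\subseteq M$ be the closure of the set of pairs of points that lie on a common smooth member of $|H|$. It is a geometrically irreducible divisor.

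\begin{lemma}\label{L:simply connected}
The variety $M\setminus\Theta$ is geometrically simply connected.
\end{lemma}
\begin{proof}
We may work over $\CC$. The smooth projective variety $M$ is unirational, hence simply connected. So $\pi_1(M\setminus\Theta)$ is normally generated by a small loop around $\Theta$. Let $\Gamma\subseteq X$ be a $(-1)$-curve, and let $Q$ be a general point of $X$. The function $t$ has degree $1$ on $\Gamma$. So the rational curve $\{P+Q:P\in\Gamma\}$ meets $\Theta$ only where $t(P)=t(Q)$, and does so transversally. The rest of this curve is a copy of $\CC$, in which the loop contracts.
\end{proof}

Let $M^\circ\subseteq M$ be the open set of subschemes of the affine surface $y^2=F(t,x)$ that map isomorphically to their image in the $t$-line. Such a subscheme is a triple $Z=(U,\bar x,\bar y)$ of polynomials in $t$, where $U$ is monic and quadratic, $\bar x$ and $\bar y$ have degree at most $1$, and $\bar y^2\equiv F(t,\bar x)\pmod U$. View $\AA^3$ as the space of polynomials $q(t)$ of degree at most $2$, and define
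\[
\rho\colon M^\circ\times\AA^1\to\AA^3,\qquad (Z,c)\mapsto q=\bar x+cU.
\]
Subtracting the canonical class identifies the generic fiber of $\rho$ with an open subset of the Jacobian $J$ of the genus $2$ curve $y^2=F(t,q(t))$ over $k(\AA^3)$. As in Lemma~\ref{L:monodromy}, now using the embedding $(t,t^2,x)$ of $C$, the sextic $F(t,q(t))$ has Galois group $S_6$. By Zarhin's theorem \cite{Zarhin}, the geometric endomorphism ring of $J$ is then $\ZZ$. In particular, $J$ is geometrically simple.

\begin{lemma}\label{L:horizontal}
If $\Delta$ is a prime divisor of $M^\circ_{\kbar}$, then $\rho(\Delta\times\AA^1)$ is dense in $\AA^3$.
\end{lemma}
\begin{proof}
The fiber $\rho^{-1}(q)$ consists of the pairs $(U,\bar y)$ with $\bar y^2\equiv F(t,q)\pmod U$, and $F(t,q)\neq0$. There are finitely many $\bar y$ for each $U$, unless $U$ is a square dividing $F(t,q)$, in which case they form a line. So any subvariety of $\rho^{-1}(q)$ of dimension at least $2$ involves a dense set of polynomials $U$.

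Suppose that the closure $\Sigma$ of $\rho(\Delta\times\AA^1)$ is not $\AA^3$. Since $\Delta\times\AA^1$ has dimension $4$, its fiber over any point $q$ of the image has dimension at least $2$. Then $\Sigma$ contains the line $q+\AA^1\cdot U$ for a dense set of $U$. These lines are dense in $\AA^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
Let $Y_i\to M$ be finitely many finite covers of degree at least $2$, with each $Y_i$ normal and geometrically integral. We will find a dominant rational map from an affine space over $k$ to $M$ that lifts to none of the $Y_i$. Since $k$ is Hilbertian, it then follows that the points of $M(k)$ outside the images of the sets $Y_i(k)$ are Zariski dense. This is the Hilbert property.

By Lemma~\ref{L:simply connected} and purity of the branch locus, each $Y_i$ is branched along a geometric prime divisor $\Delta_i\neq\Theta$. Up to codimension $2$, the complement of $M^\circ$ consists of $\Theta$ and the subschemes that meet the curve $t=\infty$. After a general change of the coordinate $t$, we may thus assume that every $\Delta_i$ meets $M^\circ$. By Lemma~\ref{L:horizontal}, the normalization $J_i$ of $J$ in the function field of $Y_i\times\AA^1$ is branched along some geometric integral curve $\Gamma_i\subseteq J$.

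By part (i), there is a dominant map $\varphi\colon\AA^N\dashrightarrow M$. Through $\varphi\times\mathrm{id}$, the function field of $J$ is a subfield of $k(\AA^{N+1})$. Let $J'\to J$ be the normalization of $J$ in the algebraic closure of this subfield in $k(\AA^{N+1})$. Multiplication by an integer $a\geq1$ on $J$ is a rational self-map of $M\times\AA^1$. Define a dominant map
\[
\varphi_a\colon\AA^{N+1}\overset{\varphi\times\mathrm{id}}{\dashrightarrow}M\times\AA^1\overset{a}{\dashrightarrow}M\times\AA^1\to M.
\]

Suppose that $\varphi_a$ lifts to $Y_i$. Then the composite $J'\to J\overset{a}{\to}J$ factors through $J_i$. Multiplication by $a$ is \'etale, so $\Gamma_i=a\Gamma$ for one of the finitely many geometric components $\Gamma$ of the branch curve of $J'\to J$. The degree of $\Gamma\to a\Gamma$ is at most the order $e$ of the stabilizer of $\Gamma$ under translations, and $e$ is finite because $J$ is geometrically simple. For a symmetric ample class $L$ on $J$, we get
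\[
L\cdot\Gamma_i\geq a^2(L\cdot\Gamma)/e.
\]
This bounds $a$. So for large $a$, the map $\varphi_a$ lifts to no $Y_i$.
\end{proof}

\subsection{Proof of Corollary~\ref{C:all}}

(i) If $X$ is $k$-unirational, then so are its symmetric powers. This covers degree at least $3$, and Theorem~\ref{T:main} covers degree $1$. Let $X$ have degree $2$, and let $P\in X(k)$. If $P$ lies on four exceptional curves, then $X$ is $k$-unirational by \cite{Gao}. If it does not, and $P$ is not on the ramification curve of $X\to\PP^2$, then $X$ is $k$-unirational by \cite{STV}.

In the remaining case, put the image of $P$ at $[x:u:v]=[1:0:0]$. Then $X$ is given by $w^2=\ell x^3+q_2x^2+q_3x+q_4$, where $\ell\neq0$ and the $q_i$ are forms in $u,v$ of degrees $1$ and $i$. Multiplying by $\ell^2$ gives
\[
(\ell w)^2=(\ell x)^3+q_2(\ell x)^2+\ell q_3(\ell x)+\ell^2q_4.
\]
After completing the cube, this is a sextic birational to $X$. It is admissible because the branch quartic is geometrically irreducible, so \S\ref{SS:unirational} applies.

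(ii) A $k$-point of $\Sym^nX$ gives a zero-cycle of degree $n$, so the condition is necessary. Let $S$ be the set of $n$ for which $\Sym^nX$ is $k$-unirational. It is closed under addition by \eqref{E:addition}. We must show that $S$ is not empty and that its greatest common divisor divides the index. For each finite extension $L/k$ there is a dominant map
\begin{equation}\label{E:Weil}
\Res_{L/k}\Sym^m(X_L)\to\Sym^{m[L:k]}X,
\end{equation}
and Weil restriction preserves unirationality. Letting $L$ run over the residue fields of the closed points, we reduce to the case $X(k)\neq\emptyset$.

By \cite{Iskovskikh}, $X$ is then birational to a del Pezzo surface or to a conic bundle over $\PP^1$, in either case with a $k$-point. The first case is (i). In the second, fix a prime $l$, and let $k'$ be the fixed field of a Sylow $l$-subgroup of the absolute Galois group of $k$. This field is large, so $X_{k'}$ carries a very free rational curve by Koll\'ar's theorem \cite{Kol99}; see \cite{CT00} for both facts. The base change of the conic bundle to that curve has a section, so it is rational. Thus $X$ is unirational over a finite extension of $k$ of degree prime to $l$. By \eqref{E:Weil} with $m=1$, the set $S$ contains an integer prime to $l$. \qed

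\section{Elliptic curves}\label{S:elliptic}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
The Mordell-Weil lattice has rank $8$, so the rational elliptic surface of $E$ has no reducible fibers \cite{Shioda}. The sextic $X$ defined by \eqref{E:Weierstrass} is therefore a smooth del Pezzo surface of degree $1$.

In the notation of \S\ref{SS:Hilbert}, consider the map $\psi\colon M^\circ\to\AA^2$ that sends $Z$ to $U=t^2+at+b$. Its geometric generic fiber is an open subset of a product of two elliptic curves, so it is irreducible. Hence the preimage under $\psi$ of a thin set is thin.

If $Z\in M^\circ(k)$ and $U$ is irreducible with root $\tau$, then $P=(\bar x(\tau),\bar y(\tau))$ is a point of $E_\tau(k(\tau))$. By Merel's theorem \cite{Merel}, torsion points of elliptic curves over quadratic extensions of $k$ have bounded order. So the points $Z$ for which $E_\tau$ is singular or $P$ is torsion lie in a proper closed subset of $M^\circ$.

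The reducible polynomials $U$ form a thin subset of $\AA^2(k)$. If the set in the theorem were also thin, then $M^\circ(k)$ would be thin. This contradicts Theorem~\ref{T:main}(ii).
\end{proof}

\end{document}
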